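\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Strictly singular multiplications]{Strictly singular multiplication operators\\ between Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the strict singularity of $L_AR_B\colon T\mapsto ATB$ for $A\colon L_p\to L_q$ and $B\colon L_r\to L_s$, for all $1<p,q,r,s<\infty$. Unless $q<p<2<s<r$, it holds precisely when $A$ and $B^*$ are strictly singular and every $ATB$ is compact. For each of the remaining quadruples this criterion is false, and we identify the missing condition. We also prove the criterion for a large class of operators $A$, with no structural assumption on $B$. This strengthens a theorem of Mathieu and Tradacete.
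\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $X_1,\dots,X_4$ be Banach spaces, and let $A\in\cL(X_1,X_2)$ and $B\in\cL(X_3,X_4)$ be non-zero operators. They induce the multiplication operator
$$
L_AR_B\colon\cL(X_4,X_1)\to\cL(X_3,X_2),\qquad T\mapsto ATB.
$$
A basic problem, surveyed in \cite{ST:survey}, is to read off properties of $L_AR_B$ from its two coefficients. The property considered here is strict singularity, which means that the operator is bounded below on no infinite-dimensional subspace. Two conditions present themselves:
\begin{enumerate}[\rm(a)]
\item $A$ and $B^*$ are strictly singular;
\item $ATB$ is compact for every $T\in\cL(X_4,X_1)$.
\end{enumerate}
The first is always necessary. On a reflexive space with the approximation property the second is equivalent to weak compactness of $L_AR_B$ \cite{ST}, and it is necessary as well if the space has an unconditional basis \cite[Corollary~4.2]{MT}.

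M.~Lindstr\"om, E.~Saksman and H.-O.~Tylli \cite{LST} proved that (a) is sufficient on $\cL(L_p)$ and on $\cL(\ell_p\oplus\ell_q)$, among other spaces. They also showed that it is not sufficient on $\cL(L_p\oplus L_q)$ or on $\cL(\ell_p\oplus\ell_q\oplus\ell_r)$. M.~Mathieu and P.~Tradacete \cite{MT} pointed out that these counterexamples come from non-compact products, that is, from the failure of~(b). They proved that $L_AR_B$ is strictly singular if $A$ and $B$ are both \emph{approximately $(\ell_p,\ell_q)$-factorizable} for the same $1<p<q<\infty$ \cite[Theorem~5.7]{MT}. This means that they are norm limits of operators factoring through operators $\ell_p\to\ell_q$. It is thus natural to ask whether (a) and (b) together characterize strict singularity.

Our first result gives a positive answer under a hypothesis on one coefficient only. We introduce the class of \emph{flat} operators. If $A$ is flat and $X_1$ is reflexive with an unconditional basis, then for arbitrary $B$ the operator $L_AR_B$ is strictly singular if and only if $B^*$ is strictly singular and (b) holds (Theorem~\ref{t:flat}). This removes the factorization hypothesis on $B$ from the theorem of Mathieu and Tradacete (Corollary~\ref{c:MT}). The flat operators include the approximately factorizable ones and all strictly singular operators on $L_p$. The latter need not be approximately factorizable, by recent work of G.~Cai, J.~Huang and Y.~Zhou \cite{CHZ}; see Remark~\ref{r:CHZ}.

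Our main result, Theorem~\ref{t:main}, solves the problem for $A\colon L_p\to L_q$ and $B\colon L_r\to L_s$ with arbitrary exponents in $(1,\infty)$. Conditions (a) and (b) characterize strict singularity unless
\begin{equation}\label{eq:exc}
1<q<p<2<s<r<\infty.
\end{equation}
In the range \eqref{eq:exc} one must add that $A$ and $B^*$ are not both \emph{resonant}. This is a condition on the images of order intervals (Definition~\ref{d:res}). The case $p=q=r=s$ is \cite[Theorem~2.9]{LST}.

In the last section we construct strictly singular resonant operators for all $1<q<p<2$. Consequently (a) and (b) are insufficient for every quadruple in \eqref{eq:exc}, and we obtain the exact list of finite sums of Lebesgue spaces on which they suffice (Corollary~\ref{c:sums}).

\section{Preliminaries}

\noindent
Scalars are real, exponents lie in $(1,\infty)$, and $t'$ is the conjugate of $t$. We write $L_t=L_t([0,1],\mu)$, $B_X$ for the unit ball of $X$, and $\E$ for the average over independent random signs. The constant implicit in $a\lesssim b$ may depend on the exponents and on fixed operators. It never depends on $\e$ or on the finite families being summed. Standard facts can be found in \cite{AK}; results of \cite{MT} are numbered as in the arXiv version.

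Both $A$ and $B^*$ factor through $L_AR_B$ \cite[Section~2]{MT}, whence the necessity of (a). For reflexive spaces, $T\mapsto T^*$ identifies $L_AR_B$ with $L_{B^*}R_{A^*}$. Thus $A$ and $B^*$ play symmetric roles, and we use this under the name of \emph{duality}.

Let $(P_n)$ be the partial sum projections of an unconditional basis. By \emph{block projections} we mean a sequence $Q_k=P_{b_k}-P_{a_k}$ with $1\le a_k<b_k\le a_{k+1}$. In $L_t$ we always use the Haar basis. Then $P_n$ is the conditional expectation onto a finite $\sigma$-algebra, and we identify $Q_k^*$ with $Q_k$.

A sequence $(K_k)$ of compact subsets of $X$ is \emph{weakly null} if it is uniformly bounded and $\sup_{x\in K_k}|f(x)|\to0$ for every $f\in X^*$. Operators preserve such sequences. If $X$ has an unconditional basis, a gliding hump argument gives a subsequence and block projections with
\begin{equation}\label{eq:hump}
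\sup_{x\in K_k}\|x-Q_kx\|\le2^{-k}.
\end{equation}
Subsequences will be relabelled without comment.

For a finite family $(x_k)$ in a Banach space, respectively in $L_t$, put
$$
\Sigma_u(x_k)=\Big(\sum_k\|x_k\|^u\Big)^{1/u},\qquad
\Sq(x_k)=\Big\|\Big(\sum_k|x_k|^2\Big)^{1/2}\Big\|_t.
$$
By Khintchine's inequality $\Sq(x_k)$ is equivalent to $\E\|\sum\e_kx_k\|$. By Minkowski's inequality
\begin{equation}\label{eq:mink}
\Sigma_{\max(t,2)}(x_k)\le\Sq(x_k)\le\Sigma_{\min(t,2)}(x_k).
\end{equation}
For $u<v$ and $\e>0$, H\"older's inequality gives
\begin{equation}\label{eq:int}
\Sigma_v(x_k)\le\e\,\Sigma_u(x_k)+C_\e\max_k\|x_k\|.
\end{equation}
A set $W\subset L_t$ is \emph{uniformly $t$-integrable} if for each $\e>0$ there is $M$ with $W\subset\e B_{L_t}+MB_{L_\infty}$. Part (ii) of the next lemma is the disjointification argument of Kadec and Pe{\l}czy\'nski \cite{KP}.

\begin{lemma}\label{l:sets}
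Let $K_k\subset L_t$. In each of the following cases there is a subsequence along which the conclusion holds for all finite families $x_k\in K_k$.
\begin{enumerate}[\rm(i)]
\item If $(K_k)$ is a weakly null sequence of compact sets, then $\|\sum x_k\|\lesssim\Sq(x_k)+1$ and $\Sq(x_k)\lesssim\|\sum x_k\|+1$.
\item If each $K_k$ is uniformly $t$-integrable and $\sup_{x\in K_k}\|x\|_1\to0$, then the numbers $\|\sum x_k\|$, $\Sq(x_k)$ and $\Sigma_t(x_k)$ differ by at most $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:hump} and unconditionality. For (ii), choose the subsequence inductively so that, for $y\in K_l$, the set $\{|y|>2^{-l}\}$ is so small that every function in $K_1\cup\dots\cup K_{l-1}$ has norm at most $2^{-l}$ on it. Given $(x_k)$, let $E_k=\{|x_k|>2^{-k}\}$ and $D_k=E_k\setminus\bigcup_{l>k}E_l$. The sets $D_k$ are disjoint and $\|x_k-x_k\chi_{D_k}\|\le2^{1-k}$. For the functions $x_k\chi_{D_k}$ the three numbers coincide.
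\end{proof}

The following facts are known; compare \cite{HST,JS,W}.

\begin{lemma}\label{l:ss}
Let $A\in\cL(L_p,L_q)$.
\begin{enumerate}[\rm(i)]
\item If $A$ is strictly singular, it is compact as an operator from $L_{\max(p,2)}$ to $L_{\min(q,2)}$.
\item If $q<p\le2$, or if $p=q<2$ and $A$ is strictly singular, then $A(B_{L_p})$ is uniformly $q$-integrable.
\item If $p=q>2$ and $A$ is strictly singular, then for each $\e>0$ there is $M$ with $\|Ax\|_p\le\e\|x\|_p+M\|x\|_2$ for all $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise some normalized weakly null sequence in $L_{\max(p,2)}$ has a semi-normalized image in $L_{\min(q,2)}$. Along a subsequence the former has an upper and the latter a lower $\ell_2$-estimate. This contradicts strict singularity.

(ii) For $p=q$ this is \cite[Lemma~6.3]{MT}. If it fails for $q<p$, there are $x_k\in B_{L_p}$ and disjoint sets $D_k$ with $\|\chi_{D_k}Ax_k\|_q\ge\delta>0$. Then $\delta N^{1/q}\le\Sq(Ax_k)_{k\le N}\lesssim\Sq(x_k)_{k\le N}\le N^{1/p}$ for all $N$, which is absurd.

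(iii) The operator $A^*$ is strictly singular \cite{W}. Apply (ii) to it.
\end{proof}

We also need two factorization theorems. The first is due to W.~B.~Johnson \cite{J}, and we state it in dual form. If $t<2$, $Y$ is reflexive and $D\colon L_t\to Y$ has compact restriction to $L_2$, then $D$ factors through $\ell_t$.

The second is due to B.~Maurey \cite{Mau}; see \cite[Section~7.1]{AK}. Let $p<2$. For $w\ge0$ with $\|w\|_p=1$, put $H_w=L_2(w^p\,d\mu)$ and let $J_w\colon H_w\to L_p$ be the contraction $h\mapsto hw$. Maurey's theorem says that if $X$ has type $2$, then for every $S\colon X\to L_p$ there is such a $w$ with $S(B_X)\subset C\|S\|J_w(B_{H_w})$, where $C$ depends only on $X$ and $p$. Truncating $h$ at height $M$ shows that
\begin{equation}\label{eq:ell}
[-w,w]\subset J_w(B_{H_w})\subset M[-w,w]+M^{1-2/p}B_{L_p}\qquad(M>0),
\end{equation}
where $[-w,w]=\{x:|x|\le w\}$.

\section{Strict singularity and flat operators}

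\noindent
In this section $X_1$ is reflexive and has an unconditional basis, unless stated otherwise. The other three spaces are arbitrary.

\begin{definition}
An operator $A\colon X\to Y$ between Banach spaces is \emph{flat} if, for every weakly null sequence $(K_k)$ of compact subsets of $X$ and every $\e>0$, there are a subsequence and a constant $C$ such that
$$
\Big\|A\sum x_k\Big\|\le\e\Big\|\sum x_k\Big\|+C
$$
for all finite families $x_k\in K_k$ taken from that subsequence.
\end{definition}

Compact operators are flat. So is every operator $\ell_p\to\ell_q$ with $p<q$, by \eqref{eq:hump} in both spaces and \eqref{eq:int}. Flatness is preserved by norm limits and by composition on either side with bounded operators. Hence approximately $(\ell_p,\ell_q)$-factorizable operators are flat.

The next lemma is a variant of \cite[Proposition~4.1]{MT}.

\begin{lemma}\label{l:tail}
Condition {\rm(b)} holds if and only if $\|A(I-P_n)TB\|\to0$ for every $T\in\cL(X_4,X_1)$. It holds whenever $L_AR_B$ is strictly singular.
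\end{lemma}

\begin{proof}
The convergence clearly implies (b). Suppose it fails for some $T$. Then there are block projections $Q_k$, vectors $z_k\in B_{X_3}$ and $\delta>0$ with $\|AQ_kTBz_k\|\ge\delta$. We show that (b) fails and that $L_AR_B$ is not strictly singular.

We may assume that $TBz_k\to x$ weakly. Put $y_k=TBz_k-x$. Along a subsequence, $\|AQ_ky_k\|\ge\delta/2$ and $\|Q_jy_k\|\le2^{-j-k}$ for $j\ne k$. Let $Q=\sum_jQ_j$. Then $AQTBz_k$ converges to $AQx$ weakly but not in norm, so $AQTB$ is not compact.

By unconditionality, $e_k\mapsto Q_kT$ defines an operator on $c_0$. Its composition with $L_AR_B$ is not compact, and is therefore bounded below on a copy of $c_0$. Thus $L_AR_B$ is not strictly singular.
\end{proof}

Passing to block-diagonal sequences is a central device in \cite{LST} and \cite{MT}. We need a version which also works on one side only.

\begin{lemma}\label{l:diag}
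Suppose that $B^*$ is strictly singular and {\rm(b)} holds, but $L_AR_B$ is not strictly singular. Then there are block projections $Q_k$ and a bounded sequence $S_k=Q_kS_k$ in $\cL(X_4,X_1)$ with $\inf_k\|AS_kB\|>0$, such that the quantities
$$
\nu(F)=\max_\pm\Big\|\sum_{k\in F}\pm S_k\Big\|,\qquad
\beta(F)=\max_\pm\Big\|\sum_{k\in F}\pm AS_kB\Big\|\qquad(F\subset\mathbb N\text{ finite})
$$
have the following properties:
\begin{enumerate}[\rm(i)]
\item $\nu(F)\lesssim\beta(F)+1$;
\item $\nu$ is unbounded on the finite subsets of every infinite set.
\end{enumerate}
If moreover $A$ is strictly singular and $X_4$ is reflexive with an unconditional basis, we may arrange that $S_k=Q_kS_kQ_k'$ for block projections $Q_k'$ on $X_4$.
\end{lemma}

\begin{proof}
Let $\|ATB\|\ge c\|T\|$ on an infinite-dimensional subspace $M$, where $0<c\le1$. We choose normalized $T_k\in M$ and integers $1=n_0<n_1<\cdots$ such that, with $Q_k=P_{n_k}-P_{n_{k-1}}$ and $S_k=Q_kT_k$,
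\begin{equation}\label{eq:approx}
\|AT_kB-AS_kB\|\le c2^{-k}.
\end{equation}
Given $P=P_{n_{k-1}}$, the map $T\mapsto PTB$ is a finite sum of maps factoring through $B^*$, so it is strictly singular. Choose $T_k$ with $\|PT_kB\|$ small, and then $n_k$ by Lemma~\ref{l:tail}.

For the two-sided version let $P'$ be the last partial sum projection used on $X_4$. The maps $T\mapsto ATP'$ and $T\mapsto PTP'$ are also strictly singular, so we can make $\|AT_kP'\|$ and $\|PT_kP'\|$ small as well. Then $AT_kB$ is close to $A(I-P)T_k(I-P')B$. By Lemma~\ref{l:tail}, this is close to $AQ_kT_k(I-P')B$ for large $n_k$. The operator $Q_kT_k(I-P')$ has finite rank and the basis of $X_4$ is shrinking. Hence it is close to $S_k=Q_kT_kQ_k'$, where $Q'_k=P'_{n}-P'$ with $n$ large. This gives \eqref{eq:approx} again.

In the two-sided case, for any signs $\theta_k$,
$$
\sum\theta_kS_k=\E\Big(\sum\e_kQ_k\Big)\Big(\sum\theta_k\e_k\delta_kT_k\Big)\Big(\sum\delta_kQ'_k\Big).
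$$
In the one-sided case omit the last factor and the signs $\delta_k$. Therefore $\nu(F)\lesssim\max_\pm\|\sum_F\pm T_k\|\le c^{-1}(\beta(F)+1)$, which is (i). Also $\|AS_kB\|\ge c/2$.

Suppose that $\nu$ is bounded on the finite subsets of an infinite set $\Lambda$. The basis of $X_1$ is boundedly complete, so $T=\sum_{k\in\Lambda}S_k$ converges strongly. But $AQ_kTB=AS_kB$ for $k\in\Lambda$, contrary to Lemma~\ref{l:tail}.
\end{proof}

\begin{theorem}\label{t:flat}
Let $X_1$ be reflexive with an unconditional basis, and let $A\in\cL(X_1,X_2)$ be flat and non-zero. For any non-zero $B\in\cL(X_3,X_4)$, the operator $L_AR_B$ is strictly singular if and only if $B^*$ is strictly singular and $ATB$ is compact for every $T$.
\end{theorem}

\begin{proof}
Necessity has been shown. If sufficiency fails, take $(S_k)$ from Lemma~\ref{l:diag}. The closures of the sets $S_kB(B_{X_3})$ form a weakly null sequence of symmetric compact sets. Given $\e>0$, flatness yields $\beta(F)\le\e\|B\|\nu(F)+C$ along a subsequence. For small $\e$, property (i) shows that $\nu$ is bounded there, contradicting (ii).
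\end{proof}

\begin{corollary}\label{c:MT}
Let $X_1,\dots,X_4$ be arbitrary Banach spaces and let $1<p<q<\infty$. Suppose that $A$ is approximately $(\ell_p,\ell_q)$-factorizable, that $B^*$ is strictly singular, and that $SB$ is compact for every $S\colon X_4\to\ell_p$. Then $L_AR_B$ is strictly singular.
\end{corollary}

\begin{proof}
If $A$ factors through $A_0\colon\ell_p\to\ell_q$, then $L_AR_B$ factors through $L_{A_0}R_B$, to which Theorem~\ref{t:flat} applies. Now pass to norm limits.
\end{proof}

By Pitt's theorem, the hypotheses on $B$ hold if $B$ is approximately $(\ell_u,\ell_v)$-factorizable with $1<u<v$ and $v>p$. The case $(u,v)=(p,q)$ is \cite[Theorem~5.7]{MT}.

The hypotheses on $B$ cannot be weakened, since they are necessary when $A$ is the inclusion $\ell_p\hookrightarrow\ell_q$. This follows from a standard consequence of the Bessaga--Pe{\l}czy\'nski selection principle:
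\begin{equation}\label{eq:BP}
\begin{minipage}{0.82\textwidth}
if $W\colon Z\to\ell_t$ is not compact, there are $V\in\cL(\ell_t)$ and a bounded sequence $(z_n)$ in $Z$ with $VWz_n=e_n$ for all $n$.
\end{minipage}
\end{equation}

\section{Multiplication operators between Lebesgue spaces}

\noindent
For $A\in\cL(L_p,L_q)$ and $0\le w\in L_p$, put
$$
[w]_A=\sup\{\|Ax\|_q:|x|\le w\}.
$$
This functional is monotone and subadditive. It is the familiar semivariation of the vector measure $E\mapsto A(w\chi_E)$.

\begin{definition}\label{d:res}
The operator $A$ is \emph{resonant} if there are $c>0$ and disjoint normalized functions $w_k\ge0$ in $L_p$ such that
$$
\Big[\sum_{k\in F}w_k\Big]_A\ge c|F|^{1/p}\qquad\text{for every finite }F\subset\mathbb N.
$$
\end{definition}

\begin{theorem}\label{t:main}
Let $1<p,q,r,s<\infty$, and let $A\in\cL(L_p,L_q)$ and $B\in\cL(L_r,L_s)$ be non-zero. Then $L_AR_B\colon\cL(L_s,L_p)\to\cL(L_r,L_q)$ is strictly singular if and only if
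\begin{enumerate}[\rm(a)]
\item $A$ and $B^*$ are strictly singular;
\item $ATB$ is compact for every $T\in\cL(L_s,L_p)$; and
\item in case $q<p<2<s<r$, at least one of $A$ and $B^*$ is not resonant.
\end{enumerate}
\end{theorem}

In this section we prove the theorem outside the range \eqref{eq:exc}. Before that, we express (b) through an index of each coefficient, as Johnson and Schechtman did for equal exponents \cite[Theorem~1]{JS}.

Put $\sigma(A)=1$ if $A$ is compact. Otherwise let $\sigma(A)$ be the largest $t\in\{p,2\}$ such that $AV$ is non-compact for some $V\colon\ell_t\to L_p$. The value $t=\min(p,2)$ always qualifies, since every weakly null sequence in $L_p$ has a subsequence with an upper $\ell_t$-estimate for this $t$.

\begin{proposition}\label{p:index}
Condition {\rm(b)} holds if and only if $1/\sigma(A)+1/\sigma(B^*)>1$.
\end{proposition}

\begin{proof}
We may assume that $A$ and $B$ are not compact. Put $a=\sigma(A)$ and $b=\sigma(B^*)'$, so that the inequality reads $a<b$.

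Suppose $b\le a$. There is $V\colon\ell_a\to L_p$ with $\inf\|AVe_n\|>0$. By duality and \eqref{eq:BP}, there are $W\colon L_s\to\ell_b$ and a bounded sequence $(z_n)$ with $WBz_n=e_n$. As $\ell_b\subset\ell_a$, we can take $T=VW$, and $ATB$ is not compact.

Suppose $a<b$. By duality we may assume $a<2$. Then $a=p$ and $A$ is compact on $L_2$, so $A$ factors through $\ell_p$ by Johnson's theorem. It suffices to show that $SB$ is compact for each $S\colon L_s\to\ell_p$. If $s\ge2$, then $S$ is compact, by the upper $\ell_2$-estimate in $L_s$. If $s<2$, Johnson's theorem gives $S=S'R$ with $R\colon L_s\to\ell_s$. For $s>p$ the operator $S'$ is compact. For $s\le p$ we have $b>s$, hence $\sigma(B^*)<s'$, and $B^*R^*$ is compact.
\end{proof}

In the range \eqref{eq:exc}, condition (a) implies (b). Indeed, Lemma~\ref{l:ss}(i) then gives $\sigma(A),\sigma(B^*)<2$.

\begin{proposition}\label{p:flat}
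A strictly singular operator $A\colon L_p\to L_q$ is flat unless $q<p<2$ or $2<q<p$.
\end{proposition}

\begin{proof}
If $p\ge2\ge q$, then $A$ is compact by Lemma~\ref{l:ss}(i). So we may assume $p\le q$ and $(p,q)\neq(2,2)$. Let $(K_k)$ be a weakly null sequence of compact sets. We pass to subsequences freely, and for $x_k\in K_k$ we write $Y=\|\sum x_k\|+1$. By Lemma~\ref{l:sets}(i) and \eqref{eq:mink},
\begin{equation}\label{eq:cot}
\Sigma_{\max(p,2)}(x_k)\le\Sq(x_k)\lesssim Y.
\end{equation}
It suffices to show $\|A\sum x_k\|\lesssim\e Y+C_\e$.

\emph{Case $p\ge2$.} Here $q>2$ and $A$ is compact into $L_2$. Lemma~\ref{l:sets}(ii), applied to the sets $AK_k$, gives $\|A\sum x_k\|\le\Sigma_q(Ax_k)+4$. If $p<q$, we conclude by \eqref{eq:int} and \eqref{eq:cot}. If $p=q$, Lemma~\ref{l:ss}(iii) gives
$$
\Sigma_p(Ax_k)\le\e\,\Sigma_p(x_k)+M\Big(\sum\|x_k\|_2^p\Big)^{1/p}.
$$
Lemma~\ref{l:sets}(i) in $L_2$ shows that $(\sum\|x_k\|_2^2)^{1/2}\lesssim Y$. Now apply \eqref{eq:int} to the last term, with $\e/M$ in place of $\e$.

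\emph{Case $p<2$.} By \eqref{eq:hump} we may assume $K_k\subset Q_k(L_p)$. Put $q_0=\min(q,2)$. By Lemma~\ref{l:ss}(i), the norms $\eta_k$ of $AQ_k\colon L_2\to L_{q_0}$ tend to $0$. Choose $m_k\to\infty$ with $m_k\eta_k\to0$, and split $x_k\in K_k$ by setting
$$
y_k=x_k\chi_{\{|x_k|>m_k\}},\qquad u_k=Q_ky_k,\qquad v_k=Q_k(x_k-y_k)=x_k-u_k.
$$
Then $\|u_k\|,\|v_k\|\lesssim\|x_k\|$, and $\|Av_k\|_{q_0}\le m_k\eta_k$, and $\|y_k\|_1\le m_k^{1-p}\|x_k\|_p^p$. The possible $y_k$ are dominated by elements of the compact set $K_k$. So Lemma~\ref{l:sets}(ii) applies to them, and
\begin{equation}\label{eq:spike}
\Sigma_p(u_k)\lesssim\Sigma_p(y_k)\le\Sq(y_k)+4\le\Sq(x_k)+4\lesssim Y.
\end{equation}
By Lemma~\ref{l:sets}(i), $\|A\sum x_k\|\lesssim\Sq(Au_k)+\Sq(Av_k)+1$.

If $q\le2$, then $\Sq(Av_k)\le\sum m_k\eta_k\le1$ along a subsequence. If $q>2$, Lemma~\ref{l:sets}(ii) gives $\Sq(Av_k)\lesssim\Sigma_q(x_k)+1$, and we use \eqref{eq:int} and \eqref{eq:cot}.

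If $q>p$, then $\Sq(Au_k)\lesssim\Sigma_{q_0}(u_k)$ with $q_0>p$. If $q=p$, Lemma~\ref{l:ss}(ii) splits $Au_k$ into one part of $L_p$-norm at most $\e\|u_k\|$ and one of $L_\infty$-norm at most $M\|u_k\|$. Hence $\Sq(Au_k)\le\e\Sigma_p(u_k)+M\Sigma_2(u_k)$. In both cases \eqref{eq:int} and \eqref{eq:spike} finish the proof.
\end{proof}

\begin{remark}\label{r:CHZ}
In particular, Theorem~\ref{t:flat} applies to every strictly singular $A$ on $L_p$, with $B$ acting between arbitrary spaces. This is not a consequence of Corollary~\ref{c:MT}. For $p<2$ there is a strictly singular operator on $L_p$ which is not a norm limit of operators factoring through spaces of type greater than $p$ \cite[Section~4]{CHZ}. Since all operators $L_p\to\ell_u$ with $u<p$ are compact, it is not approximately $(\ell_u,\ell_v)$-factorizable for any $u<v$.
\end{remark}

We turn to the exponents left out of Proposition~\ref{p:flat}. Call $D\colon L_u\to L_v$ \emph{of the first kind} if $v<u<2$, and \emph{of the second kind} if $2<v<u$. Attach to $D$ the pair $(\alpha,\tau)=(u,u)$ in the first case, and $(\alpha,\tau)=(2,v)$ in the second.

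\begin{lemma}\label{l:kind}
Let $D$ be strictly singular and of the first or second kind. Let $(Q_k)$ be block projections, $\varphi_k\in B_{L_{v'}}$ and $\delta>0$. Along a subsequence, the following hold:
\begin{enumerate}[\rm(i)]
\item $\Sigma_{\tau'}(Q_kD^*\varphi)\lesssim\|\varphi\|$ for all $\varphi\in L_{v'}$;
\item there are $f_k\in L_{u'}$ with $\|f_k-Q_kD^*\varphi_k\|\le\delta$ and $\E\|\sum_{F}\e_kf_k\|\le C_\delta|F|^{1/\alpha'}$ for all finite $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be of the first kind. Then (i) follows from unconditionality and \eqref{eq:mink}, as $u'>2$. Take $f_k=Q_kD^*\varphi_k$. Since $D^*$ is compact into $L_2$, we have $\|f_k\|_2\to0$, and (ii) follows from Lemma~\ref{l:sets}(ii).

Let $D$ be of the second kind. It is compact into $L_2$, so Lemma~\ref{l:sets}(ii) applies to the sets $DQ_k(B_{L_u})$. Thus $\|D\sum Q_kx_k\|\lesssim1$ whenever $\Sigma_v(x_k)\le1$, and (i) is the dual statement. By Lemma~\ref{l:ss}(ii), we can approximate the functions $D^*\varphi_k$ uniformly well by functions $y_k$ with $\|y_k\|_\infty\le M$. Then $f_k=Q_ky_k$ satisfies $\|f_k\|_2\le M$, which gives (ii).
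\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} outside the range \eqref{eq:exc}]
We know that (a) and (b) are necessary. Suppose they hold but $L_AR_B$ is not strictly singular. By Theorem~\ref{t:flat} and duality, neither $A$ nor $B^*$ is flat. So each is of the first or second kind, with pairs $(\alpha,\tau)$ and $(\tilde\alpha,\tilde\tau)$ respectively. Take $S_k=Q_kS_kQ'_k$ from Lemma~\ref{l:diag}. We claim that, along a subsequence and for non-empty $F$,
\begin{equation}\label{eq:two}
|F|^{1/\alpha+1/\tilde\alpha-1}\lesssim\nu(F)\lesssim\beta(F)+1\lesssim|F|^{\max(1/\tau+1/\tilde\tau-1,\,0)}.
\end{equation}

The last inequality follows from Lemma~\ref{l:kind}(i) and H\"older's inequality, because
$$
\Big|\Big\langle\varphi,\sum_F\pm AS_kBz\Big\rangle\Big|\lesssim\sum_F\|Q_kA^*\varphi\|\,\|Q'_kBz\|.
$$
For the first, choose $c>0$ and unit vectors $\varphi_k,z_k$ with $\ip{Q_kA^*\varphi_k}{S_kQ'_kBz_k}\ge2c$. By Lemma~\ref{l:kind}(ii) with small $\delta$, replace $Q_kA^*\varphi_k$ and $Q_k'Bz_k$ by $f_k$ and $g_k$ satisfying $\ip{f_k}{S_kg_k}\ge c$. The sign sequences $(\e_k)$ and $(\e_k\delta_k)$ are independent, so
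$$
c|F|\le\E\Big\langle\sum_F\e_kf_k,\Big(\sum_F\delta_kS_k\Big)\sum_F\e_k\delta_kg_k\Big\rangle\lesssim\nu(F)\,|F|^{1/\alpha'+1/\tilde\alpha'}.
$$
This proves \eqref{eq:two}.

If both operators are of the second kind, then \eqref{eq:two} makes $\nu$ bounded, contrary to Lemma~\ref{l:diag}(ii). If $A$ is of the first kind and $B^*$ of the second, the exponent on the left is $1/p-1/2$. It is positive and exceeds $1/p+1/r'-1$, since $r'>2$, so \eqref{eq:two} fails for large $F$. The opposite case is dual. Hence both are of the first kind, and this is \eqref{eq:exc}.
\end{proof}

\section{The exceptional range}

\noindent
In this section \eqref{eq:exc} holds, $A$ and $B^*$ are strictly singular, and $1/\rho=1/p-1/s$. Then (b) is automatic, and the following result completes the proof of Theorem~\ref{t:main}.

\begin{theorem}\label{t:exc}
The operator $L_AR_B$ fails to be strictly singular if and only if both $A$ and $B^*$ are resonant. In that case it is bounded below on a copy of $\ell_\rho$.
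\end{theorem}

\begin{proof}[Proof that resonance is necessary]
Suppose $L_AR_B$ is not strictly singular. By duality it suffices to show that $A$ is resonant. Take $(S_k)$ as in \eqref{eq:two}, so that $\beta(F)\gtrsim N^{1/\rho}$ whenever $N=|F|$ is large. Put $K_k=S_k(B_{L_s})$.

By Maurey's theorem, $K_k\subset CJ_{w_k}(B_{H_{w_k}})$ for some normalized $w_k\ge0$. By the subsequence splitting lemma \cite[Section~5.2]{AK}, we may assume that $w_k=u_k+v_k$, where $0\le u_k\le w_k$, the $u_k$ are disjoint, and $\{v_k\}$ is uniformly $p$-integrable. In view of \eqref{eq:ell}, for every $\e>0$ there is $M$ such that
\begin{equation}\label{eq:split}
K_k\subset M[-u_k,u_k]+MB_{L_\infty}+\e B_{L_p}\qquad\text{for all }k.
\end{equation}
We also assume that Lemma~\ref{l:sets}(i) holds for the sets $AK_k$.

Fix a large $F$. Choose signs and $z\in B_{L_r}$ with $\|\sum_F\pm AS_kBz\|\gtrsim N^{1/\rho}$. Write $\pm S_kBz=\lambda_kx_k$, where $\lambda_k=\|Q'_kBz\|$ and $x_k\in K_k$. Lemma~\ref{l:kind}(i) gives $\|\lambda\|_s\lesssim1$. By Lemma~\ref{l:sets}(i) and Khintchine's inequality,
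\begin{equation}\label{eq:low}
N^{1/\rho}\lesssim\E\Big\|A\sum_F\e_k\lambda_kx_k\Big\|+1.
\end{equation}

Split each $x_k$ according to \eqref{eq:split}. Up to constants, the third parts contribute at most $\e\|\lambda\|_p\lesssim\e N^{1/\rho}$ to \eqref{eq:low}, and the second parts at most $M\|\lambda\|_2\lesssim MN^{1/2-1/s}$. Let $L>0$. The first parts with $\lambda_k>LN^{-1/s}$ contribute at most a constant times
$$
M\Big((LN^{-1/s})^{p-s}\sum_F\lambda_k^s\Big)^{1/p}\lesssim ML^{1-s/p}N^{1/\rho}.
$$
The remaining first parts contribute at most $MLN^{-1/s}[\sum_Fu_k]_A$.

Choose $\e$ small, then $L$ large. Since $1/2-1/s<1/\rho$, we obtain $c>0$ and $N_0$ such that $[\sum_Fu_k]_A\ge c|F|^{1/p}$ whenever $|F|\ge N_0$. Subadditivity forces $\liminf[u_k]_A>0$. After discarding finitely many terms and decreasing $c$, monotonicity gives the estimate for every $F$. Normalizing the $u_k$ can only increase the left-hand side.
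\end{proof}

We prepare the converse with two lemmas. Their purpose is to arrange the witnesses of resonance for different values of $|F|$ along orthogonal directions.

Let $A$ be resonant with respect to $(w_j)$. Put $t=q'>2$, $H_j=H_{w_j}$ and $J_j=J_{w_j}$. By Lemma~\ref{l:ss}(i) and \eqref{eq:ell}, the operators $AJ_j$ are compact. Since the $w_j$ are disjoint, the sets $AJ_j(B_{H_j})$ form a weakly null sequence. By \eqref{eq:hump} we may therefore assume that there are block projections $R_j=P_{b_j}-P_{a_j}$ such that the operators $D_j=J_j^*A^*R_j\colon L_t\to H_j$ satisfy
\begin{equation}\label{eq:D}
\|J_j^*A^*-D_j\|\le2^{-j},\qquad D_jR_i=0\quad(i\ne j).
\end{equation}

\begin{lemma}\label{l:atom}
There is $c_1>0$ with the following property. Given $N,m\in\mathbb N$, for all sufficiently large $j$ there is $\varphi\in R_j(L_t)$ such that
$$
\|P_m(\varphi^2)\|_{t/2}\le\frac1N,\qquad\|\varphi\|_t^t\le\frac1N,\qquad\|D_j\varphi\|=c_1N^{-1/p'}.
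$$
\end{lemma}

\begin{proof}
By unconditionality there is $C_0$ such that $\|\sum_j(R_j\psi)^2\|_{t/2}\le C_0^2$ for $\psi\in B_{L_t}$. Then also $\sum_j\|R_j\psi\|_t^t\le C_0^t$.

Fix $N$ and $m$. It suffices to find a suitable $j$ in every infinite set $\Lambda$, with $c_1$ independent of $N$, $m$ and $\Lambda$. The sets
$$
\Theta_j=\big\{\big(P_m(\varphi^2),\|\varphi\|_t^t,\|D_j\varphi\|^2\big):\varphi\in R_j(L_t),\ \|\varphi\|\le C_0\big\}
$$
lie in a fixed bounded subset of a finite-dimensional space. Shrinking $\Lambda$, we may assume that the $\Theta_j$ with $j\in\Lambda$ are as close to one another in the Hausdorff metric as we please.

Take $F\subset\Lambda$ with $|F|=N$ and $\min F$ large. Resonance, \eqref{eq:ell} and \eqref{eq:D} give $\psi\in B_{L_t}$ with $\sum_F\|D_j\psi\|\gtrsim N^{1/p}$. Hence $\sum_F\|D_jR_j\psi\|^2\gtrsim N^{2/p-1}$. Now fix a single $j_0\in\Lambda$, and approximate by points of $\Theta_{j_0}$ the $N$ points defined by $R_j\psi$, $j\in F$. We obtain $\varphi_1,\dots,\varphi_N\in R_{j_0}(L_t)$ with
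$$
\Big\|\sum_iP_m(\varphi_i^2)\Big\|_{t/2}\lesssim1,\qquad\sum_i\|\varphi_i\|_t^t\lesssim1,\qquad\sum_i\|D_{j_0}\varphi_i\|^2\gtrsim N^{2/p-1}.
$$
The constants do not depend on $N$, $m$ or $\Lambda$.

Put $\varphi_\e=N^{-1/2}\sum_i\e_i\varphi_i$. Since $H_{j_0}$ is a Hilbert space, $\E\|D_{j_0}\varphi_\e\|^2\gtrsim N^{-2/p'}$. At each point of $[0,1]$, the map $\varphi\mapsto P_m(\varphi^2)^{1/2}$ is a Hilbertian seminorm. So the Kahane--Khintchine inequality gives
$$
\E\|NP_m(\varphi_\e^2)\|_{t/2}^{t/2}\lesssim\Big\|\sum_iP_m(\varphi_i^2)\Big\|_{t/2}^{t/2}\lesssim1.
$$
By Khintchine's inequality and convexity,
$$
N\,\E\|\varphi_\e\|_t^t\lesssim N\int\Big(\frac1N\sum_i\varphi_i^2\Big)^{t/2}\le\sum_i\|\varphi_i\|_t^t\lesssim1.
$$
Thus the norm $\kappa(\varphi)=\max\{\|NP_m(\varphi^2)\|_{t/2}^{1/2},N^{1/t}\|\varphi\|_t\}$ satisfies $\E\,\kappa(\varphi_\e)^2\lesssim1$. For a small enough constant $c_1$, some choice of signs therefore gives $\|D_{j_0}\varphi_\e\|>c_1N^{-1/p'}\kappa(\varphi_\e)$. A suitable multiple of $\varphi_\e$ has the required properties.
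\end{proof}

Let $Z_u=(\bigoplus_{k\ge1}\ell_2^k)_{\ell_u}$, with unit vectors $e_{k,n}$ for $1\le n\le k$.

\begin{lemma}\label{l:model}
There is $C$ such that, for every $\eta>0$, there is a contraction $U\colon Z_p\to L_p$ with the following property. Let $G\subset\mathbb N$ be finite, let $\theta_k=\pm1$, and let $1\le n(k)\le k$ satisfy $\sum_{k\in G}2^{-n(k)}\le1$. Then there is $\Phi\in L_{q'}$ with $\|\Phi\|\le C$ and
$$
\Big\|U^*A^*\Phi-c_1\sum_{k\in G}\theta_k2^{-n(k)/p'}e_{k,n(k)}\Big\|_{Z_{p'}}\le\eta.
$$
\end{lemma}

\begin{proof}
We select $j_1<j_2<\cdots$ inductively. Put $m_1=1$ and $m_l=b_{j_{l-1}}$ for $l>1$. Take $j_l$ so large that, for every $n\le l$, Lemma~\ref{l:atom} provides $\varphi_{l,n}\in R_{j_l}(L_t)$ corresponding to $N=2^n$ and $m=m_l$. Relabel so that $j_l=l$; then \eqref{eq:D} still holds.

Any family $d_l=\pm\varphi_{l,n_l}$ is a martingale difference sequence, and the conditional variance of $d_l$ is $P_{m_l}(d_l^2)$. The Burkholder--Rosenthal inequality \cite[Theorem~21.1]{Bur} states that
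$$
\Big\|\sum d_l\Big\|_t\lesssim\Big\|\sum P_{m_l}(d_l^2)\Big\|_{t/2}^{1/2}+\Big(\sum\|d_l\|_t^t\Big)^{1/t}.
$$
Consequently, for finite sums,
\begin{equation}\label{eq:BR}
\Big\|\sum_l\pm\varphi_{l,n_l}\Big\|_t\le C\qquad\text{whenever }\sum_l2^{-n_l}\le1.
\end{equation}

The vectors $h_{l,n}=c_1^{-1}2^{n/p'}D_l\varphi_{l,n}\in H_l$ have norm one. Choose an infinite set $\Lambda$ along which $\ip{h_{l,n}}{h_{l,n'}}$ converges, as $l\to\infty$, for all $n,n'$. We take successive sets $\Lambda_k\subset\Lambda$ with $|\Lambda_k|=2^k$ and $\min\Lambda_k\ge2k$. Let $(\e_{l,n})_{n\le k}$ run through $\{-1,1\}^k$ as $l$ runs through $\Lambda_k$. In the Hilbert space $\mathcal H_k=(\bigoplus_{l\in\Lambda_k}H_l)_{\ell_2}$ consider the unit vectors
$$
g_{k,n}=2^{-k/2}(\e_{l,n}h_{l,n+k})_{l\in\Lambda_k}\qquad(1\le n\le k).
$$
For $n\ne n'$ we have $\sum_{l\in\Lambda_k}\e_{l,n}\e_{l,n'}=0$. Hence $\ip{g_{k,n}}{g_{k,n'}}\to0$ as $\min\Lambda_k\to\infty$ with $k$ fixed. Given $\delta>0$, we can thus choose the $\Lambda_k$ so far out that $\sum_k\sum_{l\in\Lambda_k}2^{-l}\le\delta$, and that $\|g_{k,n}-e_{k,n}\|\le\delta2^{-k}$ for some orthonormal system $(e_{k,n})_{n\le k}$ in $\mathcal H_k$.

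Define $U$ on $(\bigoplus\mathcal H_k)_{\ell_p}$ by
$$
U(h_l)=\sum_k2^{-k(1/p-1/2)}\sum_{l\in\Lambda_k}J_lh_l.
$$
By disjointness and H\"older's inequality it is a contraction. Given $G$, $\theta_k$ and $n(k)$, put
$$
\Phi=\sum_{k\in G}\theta_k\sum_{l\in\Lambda_k}\e_{l,n(k)}\varphi_{l,n(k)+k}.
$$
Since $\sum_G2^k2^{-n(k)-k}\le1$, inequality \eqref{eq:BR} gives $\|\Phi\|\le C$.

The $k$-th component of $U^*A^*\Phi$ is $2^{-k(1/p-1/2)}(J_l^*A^*\Phi)_{l\in\Lambda_k}$. By \eqref{eq:D}, replacing each $J_l^*A^*$ by $D_l$ causes a total error of at most $C\delta$. After this replacement the component vanishes for $k\notin G$. For $k\in G$ it equals
$$
2^{-k(1/p-1/2)}\,2^{k/2}\,c_12^{-(n(k)+k)/p'}\theta_kg_{k,n(k)}=c_1\theta_k2^{-n(k)/p'}g_{k,n(k)}.
$$
Replacing $g_{k,n(k)}$ by $e_{k,n(k)}$ adds an error of at most $c_1\delta$. Take $\delta=\eta/(C+c_1)$, and restrict $U$ to the closed span of the $e_{k,n}$, which is isometric to $Z_p$.
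\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t:exc}]
Let $A$ and $B^*$ be resonant. Apply Lemma~\ref{l:model} to both, with a small $\eta$ to be fixed below. We obtain contractions $U\colon Z_p\to L_p$ and $V\colon Z_{s'}\to L_{s'}$, with constants $c_1,C$ and $\tilde c_1,\tilde C$ independent of $\eta$.

For a finitely supported sequence $a=(a_k)_{k\ge2}$, let $\Delta_a\colon Z_s\to Z_p$ multiply the $k$-th block by $a_k$ and annihilate the first block. Put $T_a=U\Delta_aV^*$. By H\"older's inequality, $\|T_a\|\le\|\Delta_a\|\le\|a\|_\rho$.

Assume $\|a\|_\rho=1$ and let $G=\{k\ge2:|a_k|^\rho\ge2^{-k}\}$. For $k\in G$ let $n(k)$ be the least $n\ge1$ with $2^{-n}\le|a_k|^\rho$. Then $n(k)\le k$ and $2^{-n(k)}\ge|a_k|^\rho/2$. Since $\sum_{k\notin G}|a_k|^\rho\le1/2$, we get
$$
\tfrac14\le\sum_{k\in G}2^{-n(k)}\le1.
$$
Take $\Phi\in L_{q'}$ from Lemma~\ref{l:model} for $A$, with $\theta_k=\operatorname{sign}a_k$. Take $\Psi\in L_r$ from the same lemma for $B^*$, with $\theta_k=1$. As $1/p'+1/s=1-1/\rho$ and $|a_k|\ge2^{-n(k)/\rho}$,
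\begin{align*}
\ip{\Phi}{AT_aB\Psi}&=\ip{U^*A^*\Phi}{\Delta_aV^*B\Psi}\\
&\ge c_1\tilde c_1\sum_{k\in G}|a_k|2^{-n(k)(1-1/\rho)}-\eta(c_1+\tilde c_1+\eta)\\
&\ge\frac{c_1\tilde c_1}4-\eta(c_1+\tilde c_1+\eta).
\end{align*}
Fix $\eta$ so that the last expression is at least $c_1\tilde c_1/8$. Then, for all $a$,
$$
\|AT_aB\|\ge\frac{c_1\tilde c_1}{8C\tilde C}\|a\|_\rho\ge\frac{c_1\tilde c_1}{8C\tilde C}\|T_a\|.
$$
So the operators $T_a$ span a copy of $\ell_\rho$ on which $L_AR_B$ is bounded below.
\end{proof}

\section{A strictly singular resonant operator}

\noindent
It remains to see that condition (c) is not redundant. The example is built from independent three-valued random variables. These were introduced into the theory of $L_p$ by H.~P.~Rosenthal \cite{R}, and they also underlie the construction in \cite[Section~4]{JS}. Here we place one variable of each dyadic scale along the orthogonal directions of a Euclidean block.

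\begin{theorem}\label{t:example}
For all $1<q<p<2$ there is a strictly singular resonant operator $A\colon L_p\to L_q$.
\end{theorem}

\begin{proof}
Let $\xi_{k,n}$, $1\le n\le k$, be independent symmetric random variables on $[0,1]$ with values in $\{-1,0,1\}$ and $\mu(\xi_{k,n}\ne0)=2^{-n}$. Let $\phi(u)=\min(u^2,u^q)$ for $u\ge0$. For finitely supported $x\in Z_p$ put
$$
A_0x=\sum_{k,n}2^{n/p}x_{k,n}\xi_{k,n},\qquad
\omega(x)=\sum_{k,n}2^{-n}\phi(2^{n/p}|x_{k,n}|).
$$
Estimate the terms with $2^{n/p}|x_{k,n}|\le1$ in $L_2$, and the others by the type $q$ inequality. This gives
\begin{equation}\label{eq:mod}
\|A_0x\|_q\le\omega(x)^{1/2}+\omega(x)^{1/q}.
\end{equation}
Since $q<p<2$, summing two geometric series yields a constant $K$ such that
\begin{equation}\label{eq:geo}
\sum_{j\in\mathbb Z}2^{-j}\phi(2^{j/p}u)\le Ku^p\qquad(u\ge0).
\end{equation}
Let $\gamma_k$ be the Euclidean norm of the $k$-th block of $x$. As $|x_{k,n}|\le\gamma_k$, we get $\omega(x)\le K\sum_k\gamma_k^p=K\|x\|^p$. Hence $A_0$ extends to a bounded operator $Z_p\to L_q$.

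\emph{Strict singularity.} We claim that, for $\|x\|=1$, $\delta>0$ and $L\in\mathbb N$,
\begin{equation}\label{eq:avg}
\frac1L\sum_{m=1}^L2^m\omega(2^{-m/p}x)\le K\Big(\delta^p+\frac1{\delta^2L}\Big).
\end{equation}
The left-hand side equals $L^{-1}\sum_{k,n,m}2^{m-n}\phi(2^{(n-m)/p}|x_{k,n}|)$. Fix $k$. For the indices $n$ with $|x_{k,n}|\le\delta\gamma_k$, sum first over $n$; by \eqref{eq:geo} they contribute at most $K\delta^p\gamma_k^p$. There are at most $\delta^{-2}$ other indices $n$. For each of them sum over $m$, which gives at most $K\gamma_k^p/L$. Summing over $k$ proves \eqref{eq:avg}.

Suppose $A_0$ is not strictly singular. By a gliding hump argument, it is bounded below on the span of normalized, finitely supported vectors $x^{(j)}$ which occupy disjoint sets of blocks. Given $\eta>0$, choose $\delta$ and $L$ so that the right-hand side of \eqref{eq:avg} is at most $\eta$. Then there is $m\le L$ such that $\omega(2^{-m/p}x^{(j)})\le2^{-m}\eta$ for infinitely many $j$. Let $x$ be $2^{-m/p}$ times the sum of $2^m$ of these vectors. Then $\|x\|=1$ and $\omega(x)\le\eta$. As $\eta$ is arbitrary, this contradicts \eqref{eq:mod}.

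\emph{Resonance.} Let $\Omega_k$ be disjoint intervals in $[0,1]$, let $w_k=\mu(\Omega_k)^{-1/p}\chi_{\Omega_k}$, and let $(r_{k,n})_n$ be the Rademacher functions of $\Omega_k$. By Khintchine's inequality and duality,
$$
\Pi x=\Big(\int xw_k^{p-1}r_{k,n}\,d\mu\Big)_{n\le k}
$$
defines a bounded operator $\Pi\colon L_p\to Z_p$, and $\Pi(w_kr_{k,n})=e_{k,n}$. The operator $A=A_0\Pi$ is strictly singular.

Let $|F|=N\ge1$, and put $n=\max(1,\lfloor\log_2N\rfloor)$ and $F'=\{k\in F:k\ge n\}$. Then $2^n\ge N/2$ and $|F'|\ge2^{n-1}$. With probability at least $1-e^{-1/2}$, some $\xi_{k,n}$ with $k\in F'$ is non-zero. By symmetry, the integer-valued sum $\sum_{F'}\xi_{k,n}$ is non-zero with at least half this probability. Therefore
$$
\Big[\sum_Fw_k\Big]_A\ge\Big\|A\sum_{F'}w_kr_{k,n}\Big\|_q\ge2^{n/p}\Big\|\sum_{F'}\xi_{k,n}\Big\|_1\ge\frac{1-e^{-1/2}}2\Big(\frac N2\Big)^{1/p}.\qedhere
$$
\end{proof}

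Given a quadruple in \eqref{eq:exc}, let $A$ and $B^*$ be the operators of Theorem~\ref{t:example} for the pairs $(p,q)$ and $(s',r')$. Then (a) and (b) hold, while $L_AR_B$ is bounded below on a copy of $\ell_\rho$ by Theorem~\ref{t:exc}.

\begin{corollary}\label{c:sums}
Let $X=L_{p_1}\oplus\dots\oplus L_{p_n}$ with $1<p_i<\infty$. The following statements are equivalent:
\begin{enumerate}[\rm(i)]
\item For all non-zero $A,B\in\cL(X)$, the operator $L_AR_B$ is strictly singular if and only if it is weakly compact and $A$ and $B^*$ are strictly singular.
\item The set $\{p_1,\dots,p_n\}$ has at most one element in $(1,2)$, or at most one element in $(2,\infty)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Weak compactness of $L_AR_B$ is equivalent to (b) \cite[Corollary~2.4]{ST}, and (a) and (b) are necessary for strict singularity. Write $A=(A_{ij})$ and $B=(B_{kl})$ as operator matrices. Then $L_AR_B$ is strictly singular if and only if every $L_{A_{ij}}R_{B_{kl}}$ is. Likewise, (a) and (b) hold if and only if they hold for all pairs of entries. If (ii) holds, no quadruple of exponents satisfies \eqref{eq:exc}, and Theorem~\ref{t:main} gives (i). If (ii) fails, some quadruple satisfies \eqref{eq:exc}. Placing the example above in the corresponding entries shows that (i) fails.
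\end{proof}

\begin{remark}
The reduction to matrix entries shows that Theorem~\ref{t:main} determines the strictly singular multiplication operators on every such $X$, whether or not (ii) holds. Our arguments use reflexivity and the unconditionality of the Haar basis, and they do not cover the exponents $1$ and $\infty$.
\end{remark}

\end{document}
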